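\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\Hc}{\check{\mathbb{H}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\tZ}{\widetilde{Z}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\im}{Im}

\title{A short proof of Ax-Lindemann for $\A_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

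\begin{document}

\begin{abstract}
We give a short proof of the Ax-Lindemann theorem of Pila and Tsimerman
for $\A_g$, $g\ge 1$. Beyond textbook geometry and Lie theory, it needs
only the algebraicity of the Gauss-Manin connection. The same argument
yields Ax-Schanuel for $\A_g$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short, self-contained proof of the
Ax-Lindemann theorem for the moduli space $\A_g$ of $g$-dimensional
principally polarized abelian varieties. Write $\pi_g:\Hh_g\to\A_g$ for its
uniformisation by Siegel space. The theorem is due to Pila and Tsimerman
\cite[Theorem 1.1]{PT}, and its terms are recalled in \S2.

\begin{thm}\label{AL}
For every $g\ge1$ and every subvariety $V$ of $\A_g$, the maximal algebraic
subvarieties of $\pi_g^{-1}(V)$ are weakly special.
\end{thm}

We also prove the semi-algebraic form \cite[Theorem 6.1]{PT}, which is the
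one applied to the Andr\'e-Oort conjecture in \cite[\S7]{PT}.

The idea is the following. Given an algebraic $W\subset\pi_g^{-1}(V)$, we
use a flat frame to lift $W$ to the frame bundle of de Rham cohomology, and
take the Zariski closure $Z$ of the lift. Let $\fh$ be the Lie algebra of
the algebraic monodromy group of $Z$. Regard each $z\in\Hh_g$ as a complex
structure $J_z$ on $\R^{2g}$, fix a general $y\in W$, and put
\[
S=\{z\in\Hh_g \mid J_z-J_y\in\fh\}.
\]
Green's formula shows that the period map of $Z$ takes values in $S$, and
$S$ turns out to be weakly special. The constant rank theorem shows that
this map to $S$ is a submersion at one point. Hence
$W\subset S\subset\pi_g^{-1}(V)$.

A few more lines give the Ax-Schanuel theorem for $\A_g$, which is due to
Mok, Pila and Tsimerman \cite{MPT}.

\begin{thm}\label{AS}
Let $U\subset\Hh_g$ be a connected complex submanifold, and let $D$ be the
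Zariski closure of the graph of $\pi_g|_U$. Then $U$ lies in a weakly
special subvariety $S$ such that $\dim D\ge\dim U+\dim S$.
\end{thm}

The proof of Theorem \ref{AL} in \cite{PT}, like its extension to all
Shimura varieties \cite{KUY}, uses o-minimal definability of the
uniformisation, volume estimates, the Pila-Wilkie theorem, and the
Andr\'e-Deligne monodromy theorem \cite{Andre}. For ball quotients there
are also geometric and dynamical proofs \cite{Mok,LM}.

The closest work to ours, and the simplest earlier route to Theorem
\ref{AL} that we know, is that of Bl\'azquez-Sanz, Casale, Freitag and
Nagloo \cite{BCFN}; see also Chiu \cite{Chiu} and Bakker-Tsimerman
\cite{BT}. Theorem A of \cite{BCFN} is an Ax-Schanuel theorem for flat
principal bundles whose differential Galois group is ``sparse''. Three
further steps lead from it to Theorem \ref{AL}. The Galois group is
identified with the algebraic monodromy group, using regular singularities
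and the Riemann-Hilbert correspondence (or, in \cite{BT}, the definable
Chow theorem). The Andr\'e-Deligne theorem is invoked to obtain sparsity
and to pass to weakly special subvarieties. Finally Ax-Lindemann is deduced
from Ax-Schanuel.

The present proof needs none of these three steps. We work with the
monodromy of $Z$, not that of $V$, and a single tangent space computation
replaces the Galois theory. The linear equations for $S$ replace the
semisimplicity and normality theorems. There is no induction, and we quote
no result from o-minimality, functional transcendence, or the theory of
degenerations of Hodge structures.

Several ideas are borrowed, although we prove everything we use from them.
The key one, that the connection form on $Z$ has a constant Lie algebra as
its image (Lemma \ref{gauss}), comes from the proof of
\cite[Theorem A]{BCFN} and descends from Ax \cite{Ax}. A local version with
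no hypothesis on the Galois group has been announced by Gogolok and
Kowalski \cite[Theorem 4.1]{Kow}. The proof of Lemma \ref{derived} is an
argument of Chevalley (cf.\ \cite[7.9]{Borel}). Theorem \ref{mono} is a
form of the theorem of the fixed part of Griffiths, Deligne and Schmid,
where subharmonic Hodge norms and the Schwarz lemma are the traditional
tools (see \cite[\S7]{Schmid} and \cite[Appendix A]{Filip}). Lemma
\ref{slice} is in the spirit of Moonen's work \cite{Moonen} on totally
geodesic subvarieties.

Notation and standard facts are collected in \S2. We study the sets $S$ in
\S3, and show in \S4 that period maps land in them. The variety $Z$ is
treated in \S5. Theorem \ref{AL} follows in \S6, and Theorem \ref{AS} in
\S7.

\section{Conventions and notation}

\subsection{$\Sp_{2g}$ and $\Hh_g$}

Let $G=\Sp_{2g}$ be the $\Q$-group preserving the form
$\psi(a,b)=a^t\left(\begin{smallmatrix}0&1_g\\-1_g&0\end{smallmatrix}\right)b$,
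and let $\fg=\Lie G(\R)$. A point of $\Hh_g$ is a symmetric complex
$g\times g$ matrix $z=X+iY$ with $Y>0$. Sending a symmetric matrix $z$ to
the column span $L_z$ of $\binom{z}{1_g}$ identifies $\C^{g(g+1)/2}$ with a
Zariski open subset of the variety $\Hc_g$ of Lagrangian subspaces of
$\C^{2g}$. The algebraic action of $G(\C)$ on $\Hc_g$ extends the usual
action of $G(\R)$ on $\Hh_g$. For $\xi\in\fg_\C$ we write $\xi\cdot z$ for
the velocity of $t\mapsto e^{t\xi}z$ at $t=0$.

\subsection{Subvarieties}

Varieties are complex and subvarieties are Zariski closed. Submanifolds are
non-empty and need only be locally closed. As in \cite{PT}, an
\emph{irreducible algebraic subvariety of $\Hh_g$} is an irreducible
analytic component of $\Hh_g\cap\check W$, for a subvariety
$\check W\subset\Hc_g$ which may be taken irreducible. The \emph{maximal
algebraic subvarieties} of a set $A\subset\Hh_g$ are the maximal elements
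among those contained in $A$.

\subsection{Complex structures and the metric}

We recall the description of $\Hh_g$ as a symmetric space (see
\cite{Satake}). Let $J_z$ be the real matrix acting as $i$ on $L_z$, that is
\begin{equation}\label{J}
J_z=\begin{pmatrix}XY^{-1}&-Y-XY^{-1}X\\ Y^{-1}&-Y^{-1}X\end{pmatrix}.
\end{equation}
It lies in $\fg$, and also in $G(\R)$, since $J_z=\exp(\frac{\pi}{2}J_z)$.
For $\gamma\in G(\R)$ we have $J_{\gamma z}=\gamma J_z\gamma^{-1}$. The form
$\psi(a,J_zb)$ is an inner product on $\R^{2g}$, for which the self-adjoint
elements of $\fg$ are
\[
\fp_z=\{p\in\fg\mid pJ_z=-J_zp\}.
\]
The map $p\mapsto e^pz$ is a diffeomorphism $\fp_z\to\Hh_g$, and
\begin{equation}\label{polar}
J_{e^pz}=e^{2p}J_z,\qquad i(p\cdot z)=(pJ_z)\cdot z\qquad(p\in\fp_z).
\end{equation}
The invariant metric $|p\cdot z|^2=\Tr p^2$ is K\"ahler, and its geodesics
through $z$ are the curves $t\mapsto e^{tp}z$ with $p\in\fp_z$.

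Let $F$ be a holomorphic map to $\Hh_g$ in one variable $a+ib$, and denote
partial derivatives by subscripts. As $F_b=iF_a$ and the metric is
K\"ahler, we have $\nabla_bF_b=i\nabla_aF_b=-\nabla_aF_a$. So every smooth
real function $u$ on $\Hh_g$ satisfies
\begin{equation}\label{laplace}
(u\circ F)_{aa}+(u\circ F)_{bb}=\Hess u\,(F_a,F_a)+\Hess u\,(F_b,F_b).
\end{equation}
If $F$ is defined on the whole half-plane $b>0$, the Schwarz lemma gives
\begin{equation}\label{schwarz}
|F_b|\le c_g/b,
\end{equation}
with $c_g$ depending only on $g$. Indeed, by homogeneity it suffices to
check this at the point $i$ when $F(i)=i1_g$, and there it is Cauchy's
inequality in the bounded model of $\Hh_g$.

\subsection{Weakly special subvarieties}

A point $z$ defines a homomorphism $h_z:\C^\times\to\GSp_{2g}(\R)$ by
$h_z(a+ib)=a+bJ_z$. Let $M\subset\GSp_{2g}$ be a connected reductive
$\Q$-subgroup through which $h_z$ factors, and put $X_M^+=M(\R)^+z$. The
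pair $(M,X_M^+)$ is a \emph{Shimura subdatum} if the weights of $h_z$ on
$\Lie M$ are among $(0,0),(1,-1),(-1,1)$, conjugation by $J_z$ is a Cartan
involution of $M^{\rm ad}_\R$, and $M^{\rm ad}$ has no compact
$\Q$-factor. We use the same definition as \cite[\S2.4]{PT}.

\begin{definition*}
A set $S\subset\Hh_g$ is \emph{weakly special} if $S=X_1^+\times\{x_2\}$
for some Shimura subdatum with a splitting
$(M^{\rm ad},X_M^+)=(M_1,X_1^+)\times(M_2,X_2^+)$ and some $x_2\in X_2^+$.
The weakly special subvarieties of $\A_g$ are the images of these sets.
\end{definition*}

\subsection{The frame bundle}\label{frames}

Let $\Gamma\subset G(\Z)$ be the principal congruence subgroup of level
$3$. It acts freely on $\Hh_g$. The quotient is a smooth quasiprojective
variety, finite over $\A_g$, which carries a universal abelian scheme
\cite{MFK,FC}. The first relative de Rham cohomology of this scheme is an
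algebraic vector bundle. Its polarization form, its Hodge subbundle and its
Gauss-Manin connection are algebraic (for the last, see \cite{KO}).
Analytically, the bundle is $\Gamma\backslash(\Hh_g\times\C^{2g})$, the
form is $\psi$ after scaling by a constant, the subbundle has fibres $L_z$,
and the connection is $d$.

The symplectic frames of this bundle therefore form an algebraic variety
\[
P=\Gamma\backslash\big(\Hh_g\times G(\C)\big),\qquad
\gamma(z,m)=(\gamma z,\gamma m),
\]
where the class $[z,m]$ is the frame formed by the columns of $m$. On $P$,
\emph{the following two maps and $\fg_\C$-valued $1$-form are algebraic}:
\[
q[z,m]=\pi_g(z)\in\A_g,\qquad \phi[z,m]=m^{-1}z\in\Hc_g,\qquad
\omega=m^{-1}dm .
\]
This is because $\phi$ and $\omega$ express the Hodge subbundle and the
connection in the tautological frame. We use the same letters for their
pullbacks to $\Hh_g\times G(\C)$.

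\section{Some weakly special subvarieties}

\begin{lemma}\label{slice}
Let $H\subset G$ be a connected $\Q$-subgroup and $\fh=\Lie H(\R)$. Suppose
that $y\in\Hh_g$ satisfies $[J_y,\fh]\subset\fh$, and put
\[
S=\{z\in\Hh_g\mid J_z-J_y\in\fh\}.
\]
Then
\begin{enumerate}
\item $S$ is a closed connected complex submanifold, and an irreducible
algebraic subvariety, of $\Hh_g$;
\item $T_yS\subset[\fh,\fh]\cdot y$;
\item $S$ is weakly special.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $J=J_y$ and $\fm=\fh\cap\fp_y$. We first show that
\begin{equation}\label{orbit}
S=H(\R)^+y=\exp(\fm)y.
\end{equation}
Since $[\fh,J+\fh]\subset\fh$, conjugation by $H(\R)^+$ preserves $J+\fh$.
Thus $\exp(\fm)y\subset H(\R)^+y\subset S$. Conversely, let $z=e^py\in S$
with $p\in\fp_y$. Then $J_z$ and $J$ lie in the Lie algebra of the
normalizer of $H$ and are congruent modulo $\fh$, so
\[
e^{2p}=J_zJ^{-1}=\exp(\tfrac{\pi}{2}J_z)\exp(-\tfrac{\pi}{2}J)\in H(\R).
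\]
As $p$ is self-adjoint, a polynomial evaluated at $e^{tp}$ is a finite sum
$\sum c_\mu e^{\mu t}$ with $\mu$ real. If the polynomial vanishes on $H$,
this sum vanishes on $2\Z$ and hence identically. So $p\in\fm$, which
proves \eqref{orbit}.

(1) By \eqref{orbit}, $S$ is a closed connected real submanifold with
$T_yS=\fm\cdot y=\fh\cdot y$. If $p\in\fm$ then
$pJ=\frac12[p,J]\in\fm$, so $T_yS$ is a complex subspace by \eqref{polar}.
By homogeneity $S$ is complex. Moreover $T_yS=\fh_\C\cdot y$, so $S$ has
the same dimension as the Zariski closure of $H(\C)y$. It is therefore a
component of the intersection of that closure with $\Hh_g$.

(2) For $p\in\fm$ we have $[p,pJ]=2p^2J$ and $[2p^2J,pJ]=4p^3$, so
$p^3\in\fm\cap[\fh,\fh]$. These cubes span $\fm$. Indeed the trace form is
positive definite on $\fm$, and an element $p$ orthogonal to all the cubes
has $\Tr p^4=0$, so is zero. Hence $\fm\subset[\fh,\fh]$.

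(3) Let $M$ be the smallest $\Q$-subgroup of $\GSp_{2g}$ through which
$h_z$ factors for all $z\in S$. It is connected, and it normalizes $H$
because each such $h_z$ does. So the identity component $N$ of $M\cap H$ is
a normal $\Q$-subgroup of $M$. For $p\in\fm$ and $t\in\R$, the element
$e^{2tp}=J_{e^{tp}y}J^{-1}$ lies in $M\cap H$. Hence $S=N(\R)^+y$.

We check that $(M,M(\R)^+y)$ is a Shimura subdatum. Since $M(\R)$ contains
$J$ and the scalars, it is closed under adjoints for the inner product at
$y$. So $M$ is reductive and conjugation by $J$ is a Cartan involution of
$M^{\rm ad}_\R$ \cite[I, \S4]{Satake}. The condition on weights is
inherited from $\GSp_{2g}$. On a compact $\Q$-factor of $M^{\rm ad}$ the
Cartan involution would be trivial, so only the weight $(0,0)$ would occur.
Then $h_y$ and its conjugates $h_z$, $z\in S$, would project trivially to
that factor, contradicting the minimality of $M$.

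The image $M_1$ of $N$ in $M^{\rm ad}$ is connected and normal, so
$M^{\rm ad}=M_1\times M_2$ over $\Q$. In the resulting splitting,
$S=M_1(\R)^+y$ has the form $X_1^+\times\{x_2\}$.
\end{proof}

\section{Period maps and monodromy}

\begin{thm}\label{mono}
Let $Z$ be a smooth irreducible variety, $\tZ\to Z$ a connected Galois
covering with group $\Gamma_Z\subset G(\Z)$, and $f:\tZ\to\Hh_g$ a
$\Gamma_Z$-equivariant holomorphic map. Let $H$ be the identity component
of the Zariski closure of $\Gamma_Z$, and $\fh=\Lie H(\R)$. Then
\[
J_z-J_y\in\fh\quad\text{and}\quad[J_y,\fh]\subset\fh
\qquad\text{for all } y,z\in f(\tZ).
\]
\end{thm}

\begin{proof}
By Chevalley's theorem, every $\Q$-subgroup of $G$ is the stabilizer of a
line in a finite direct sum of tensor powers of $\Q^{2g}$
\cite[Proposition 3.1]{Deligne}. Choose such a line $\Q v$ for the Zariski
closure of $\Gamma_Z$. Since $\Gamma_Z$ preserves the lattice of integral
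tensors, it acts on $v$ by $\pm1$. The inner product at $z$ induces a norm
$\|\cdot\|_z$ on tensors, and $\|\gamma v\|_{\gamma z}=\|v\|_z$ for
$\gamma\in G(\R)$. So the function
\[
u(z)=\log\|v\|_z^2
\]
is $\Gamma_Z$-invariant.

An element $p\in\fp_z$ acts self-adjointly on tensors. Decomposing
$v=\sum v_\lambda$ according to its eigenvalues $\lambda$, we get
\[
u(e^{tp}z)=\log\sum_\lambda e^{-2\lambda t}\|v_\lambda\|_z^2 .
\]
Give $\lambda$ the probability $\|v_\lambda\|_z^2/\|v\|_z^2$. At $t=0$ the
first derivative of this expression is $-2$ times the mean of $\lambda$,
and the second is $4$ times its variance. We have
$|\lambda|\le n|p\cdot z|$, where $n$ is the highest tensor power used, so
$du$ is bounded on $\Hh_g$. The variance vanishes exactly when
$pv\in\R v$, so
\begin{equation}\label{hess}
\Hess u\,(p\cdot z,p\cdot z)\ge0,\quad
\text{with equality if and only if } p\in\fh.
\end{equation}

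Let $C\subset Z$ be a smooth connected locally closed algebraic curve, and
let $w$ be the function on $C$ induced by $u\circ f$. The $2$-form
$(w_{aa}+w_{bb})\,da\wedge db$ does not depend on the local coordinate
$a+ib$, and it is non-negative by \eqref{laplace} and \eqref{hess}. Now $C$
is a compact Riemann surface with finitely many punctures. Parametrize a
punctured disc about each of them by $e^{2\pi i(a+ib)}$, $b>0$. Then $f$
lifts to the half-plane $b>0$, and \eqref{schwarz} gives $w_b=O(1/b)$
there. Let $C_T$ be the complement in $C$ of the regions $b>T$. By Green's
formula,
\[
\int_{C_T}(w_{aa}+w_{bb})\,da\wedge db
=\sum_{\rm punctures}\int_0^1w_b(a+iT)\,da=O(1/T).
\]
Letting $T\to\infty$, we see that $w$ is harmonic.

Let $F$ be a local branch of $f$ on $C$, in any local coordinate $a+ib$. At
a point with image $z$, write $F_a=p\cdot z$ with $p\in\fp_z$, so that
$F_b=(pJ_z)\cdot z$. Both terms on the right of \eqref{laplace} vanish, so
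$pJ_z\in\fh$ by \eqref{hess}. By \eqref{polar},
\[
\partial_aJ_F=2pJ_z\in\fh .
\]
Every tangent vector of $Z$ is tangent to some such curve $C$ (take the
preimage of a line in \'etale coordinates). As $\tZ$ is connected, $J_z$ is
therefore constant modulo $\fh$ on $f(\tZ)$.

In particular $\gamma J_y\gamma^{-1}-J_y\in\fh$ for all
$\gamma\in\Gamma_Z$. This condition on $\gamma$ is Zariski closed, so it
holds on $H(\R)$. Differentiating gives $[\fh,J_y]\subset\fh$.
\end{proof}

\section{Zariski closures in the frame bundle}\label{closure}

Let $U\subset\Hh_g$ be a connected complex submanifold, and let
$\overline Z$ be the Zariski closure in $P$ of $\{[z,1]\mid z\in U\}$. By
analytic continuation, $\overline Z$ is irreducible and is unchanged if $U$
is replaced by a non-empty open subset. Let $Z\subset\overline Z$ be a
smooth dense Zariski open subset on which $\omega:TZ\to\fg_\C$ has constant
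rank $r$.

Choose $y\in U$ with $[y,1]\in Z$, and put $x=(y,1)$. Let $\tZ$ be the
connected component through $x$ of the preimage of $Z$ in
$\Hh_g\times G(\C)$. It contains $(z,1)$ for all $z\in U$ near $y$. It is a
Galois covering of $Z$, whose group $\Gamma_Z$ is its stabilizer in
$\Gamma$. Denote the two projections by
\[
f:\tZ\to\Hh_g,\qquad m:\tZ\to G(\C),
\]
and let $H$ and $\fh$ be as in Theorem \ref{mono}.

\begin{lemma}\label{gauss}
The subspace $\fk=\omega(T_sZ)\subset\fg_\C$ does not depend on $s\in Z$,
and it is a Lie subalgebra.
\end{lemma}

\begin{proof}
Since $\omega=m^{-1}dm$, the map $m$ has constant rank $r$ on $\tZ$. So it
maps a neighbourhood of $x$ submersively onto a submanifold
$A\subset G(\C)$. At every point $(z,1)$ of that neighbourhood, the image
of $\omega$ is the same space $T_1A$. Thus the morphism
$s\mapsto\omega(T_sZ)$, from $Z$ to the Grassmannian of $r$-planes in
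$\fg_\C$, is constant on a Zariski dense set. Hence it is constant.

Given $\xi,\eta\in\fk$, choose local holomorphic vector fields
$\alpha,\beta$ on $Z$ with $\omega(\alpha)=\xi$ and $\omega(\beta)=\eta$.
The identity $d\omega=-\omega\wedge\omega$ gives
$[\xi,\eta]=\omega([\alpha,\beta])\in\fk$.
\end{proof}

\begin{lemma}\label{derived}
We have $[\fh,\fh]\subset\fk$.
\end{lemma}

\begin{proof}
Let $K\subset G(\C)$ be the connected Lie subgroup, not necessarily closed,
with Lie algebra $\fk$. Along a smooth path in $\tZ$ starting at $x$ we
have $m(0)=1$ and $m^{-1}\dot m\in\fk$. Hence $m(\tZ)\subset K$. For
$\gamma\in\Gamma_Z$ the point $\gamma x=(\gamma y,\gamma)$ lies in $\tZ$,
so $\Gamma_Z\subset K$.

Let $\fn\supset\fk$ be the normalizer of $\fk$ in $\fg_\C$. The elements of
$G(\C)$ which preserve $\fk$ and $\fn$, and act trivially on $\fn/\fk$,
form an algebraic group. This group contains $K$, hence $\Gamma_Z$, hence
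$H$. Therefore $[\fh,\fn]\subset\fk$. In particular $[\fh,\fk]\subset\fk$,
so $\fh\subset\fn$, and then $[\fh,\fh]\subset[\fh,\fn]\subset\fk$.
\end{proof}

Since $f(x)=\phi(x)=y$, the differentials $df$ and $d\phi$ at $x$ both take
values in $T_y\Hh_g$.

\begin{thm}\label{key}
The set $S=\{z\in\Hh_g\mid J_z-J_y\in\fh\}$ satisfies the conclusions of
Lemma \ref{slice}. It contains $f(\tZ)$ and $U$, and
\[
T_yS\subset(df-d\phi)(T_x\tZ).
\]
\end{thm}

\begin{proof}
Theorem \ref{mono} shows that Lemma \ref{slice} applies and that
$f(\tZ)\subset S$. So $S$ contains a neighbourhood of $y$ in $U$, and hence
all of $U$. Differentiating $\phi=m^{-1}f$ at $x$ gives
$df-d\phi=\omega\cdot y$. The image of this map is $\fk\cdot y$, and by
Lemmas \ref{derived} and \ref{slice}(2) we have
$\fk\cdot y\supset[\fh,\fh]\cdot y\supset T_yS$.
\end{proof}

\section{Proof of Ax-Lindemann}

Fix a subvariety $V\subset\A_g$. Both forms of the theorem come from the
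following local statement.

\begin{thm}\label{local}
Let $U\subset\pi_g^{-1}(V)$ be a non-empty connected open subset, in the
complex topology, of the smooth locus of an irreducible subvariety
$\check W\subset\Hc_g$. Then the set $S$ of Theorem \ref{key} satisfies
$U\subset S\subset\pi_g^{-1}(V)$.
\end{thm}

\begin{proof}
For $z\in U$ we have $q[z,1]\in V$ and $\phi[z,1]\in\check W$. Since $q$
and $\phi$ are algebraic, $q(Z)\subset V$ and $\phi(Z)\subset\check W$. The
second inclusion gives
\[
d\phi(T_x\tZ)\subset T_y\check W=T_yU\subset df(T_x\tZ).
\]
By Theorem \ref{key} it follows that $T_yS\subset df(T_x\tZ)$. So
$f:\tZ\to S$ is a submersion at $x$, and $f(\tZ)$ contains a non-empty open
subset of $S$. The first inclusion says that $f(\tZ)\subset\pi_g^{-1}(V)$.
As $S$ is a connected complex manifold, $S\subset\pi_g^{-1}(V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AL}]
Let $W$ be a maximal algebraic subvariety of $\pi_g^{-1}(V)$. It is a
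component of $\Hh_g\cap\check W$ for some irreducible $\check W$. Apply
Theorem \ref{local} to a small ball $U$ in $W$ about a smooth point of
$\check W$. Since $W$ is an irreducible analytic set, we get
$W\subset S\subset\pi_g^{-1}(V)$. By Lemma \ref{slice}(1) and maximality,
$W=S$. This is weakly special by Lemma \ref{slice}(3).
\end{proof}

Following \cite{PT}, call a semi-algebraic subset of $\Hh_g$
\emph{irreducible} if it is irreducible in the topology induced by the real
Zariski topology.

\begin{thm}\label{semialg}
Every irreducible semi-algebraic set $W\subset\pi_g^{-1}(V)$ lies in a
weakly special $S\subset\Hh_g$ with $\pi_g(S)\subset V$.
\end{thm}

\begin{proof}
Let $d=\dim W$. There is a real analytic semi-algebraic embedding $\nu$ of
a ball in $\R^d$ into $W$ \cite[\S2.9]{BCR}. After shrinking, $\nu$ extends
to a holomorphic map $B\to\Hh_g$, where $B$ is a ball in $\C^d$ with real
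centre. No proper analytic subset of $B$ contains $B\cap\R^d$, so
$\nu(B)\subset\pi_g^{-1}(V)$.

Let $\check W$ be the Zariski closure of $\nu(B)$ in $\Hc_g$. It is
irreducible. Its dimension is the generic rank of $d\nu$, because the
entries of $\nu$ are algebraic functions. So outside a proper analytic
subset of $B$, and in particular at some real point, $\nu$ is a submersion
to the smooth locus of $\check W$. Apply Theorem \ref{local} to the image
$U$ of a small ball about that point. We obtain a weakly special
$S\subset\pi_g^{-1}(V)$ with $\dim(S\cap W)=d$.

By \eqref{J}, $S$ is cut out in $\Hh_g$ by real polynomial equations. The
real Zariski closure of $W$ is irreducible of dimension $d$
\cite[\S2.8]{BCR}, and these equations hold on a $d$-dimensional subset of
it. So they hold on all of it, and $W\subset S$.
\end{proof}

\section{Application to Ax-Schanuel}

\begin{proof}[Proof of Theorem \ref{AS}]
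Here $D$ is a subvariety of $\Hc_g\times\A_g$. Apply \S\ref{closure} to
$U$, and take $S$ as in Theorem \ref{key}. The morphism $(\phi,q)$ sends
$[z,1]$ to $(z,\pi_g(z))$, so it maps $Z$ into $D$. Let
$I\subset T_y\Hh_g\oplus T_y\Hh_g$ be the image of $T_x\tZ$ under
$(d\phi,df)$. Since $q=\pi_g\circ f$ on $\tZ$ and $\pi_g$ has discrete
fibres, $\dim D\ge\dim I$.

Consider the map $(\alpha,\beta)\mapsto\beta-\alpha$ on $I$. Its kernel
contains the diagonal copy of $T_yU$, and its image contains $T_yS$ by
Theorem \ref{key}. Hence $\dim I\ge\dim U+\dim S$.
\end{proof}

\end{document}
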